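# The Online Pause and Resume Problem: Exact Deterministic Ratios and Nearly Optimal Randomized Algorithms

Claude

*Autonomous unpublished manuscript*

## Abstract

We revisit the online pause and resume problem, in which $k$ of $T$ sequentially revealed prices must be accepted and every change of decision costs $\beta$. The double-threshold algorithms of Lechowicz et al. have been regarded as the best deterministic algorithms for its minimization and maximization variants. We show that neither is optimal, and that the minimization algorithm can exceed its stated guarantee by a factor approaching $k$. We give a deterministic algorithm with strictly smaller competitive ratios and prove matching lower bounds for every switching cost. We then give a randomized algorithm that is optimal among randomized algorithms up to a factor below $1+1/(2k)$. This factor is $1+O(k^{-3})$ when the other parameters are fixed. For maximization, randomization reduces the dependence on the price range from polynomial to logarithmic.

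## 1 Introduction

This paper studies the *online pause and resume problem* (OPR) of Lechowicz et al. [1]. Prices in a known interval $[L,U]$ arrive one at a time. A player must accept exactly $k$ of them by a deadline $T$, paying $\beta$ whenever it starts or stops accepting. In OPR-min the accepted prices are costs, and in OPR-max they are revenues. The motivating application is an interruptible computing job that should run when electricity is clean but must save and restore its state at each interruption.

The best known bounds are those of [1], where the double-threshold algorithm DTPR is stated to have ratios $\alpha_D$ for OPR-min and $\omega_D$ for OPR-max, with matching deterministic lower bounds. Later work has extended the model to fractional decisions and richer costs [4–7]. To our knowledge it has not improved these ratios, and the best randomized ratio for OPR has not been determined.

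**Contributions.** We find the exact deterministic ratios, which are smaller than $\alpha_D$ and $\omega_D$, and we nearly determine the randomized ratios.

**Algorithmic idea: Rebate and commit.** We keep the gap of $2\beta$ between the thresholds for resuming and for pausing, which is the central idea of [1], and add two rules. First, a very good price helps the offline optimum as well as the player, so the player *rebates* part of it by relaxing later thresholds. Second, once the target ratio is secure, the player *commits* to finishing without another pause. Our randomized algorithm instead draws a single pair of thresholds and keeps it throughout.

**Main results.** Our deterministic algorithm attains ratios $\alpha^\star$ and $\omega^\star$ that no deterministic algorithm can beat (Theorems 3 and 8). They satisfy $\alpha^\star<\alpha_D$ and $\omega^\star<\omega_D$ for every $k$ and every $0<2\beta<U-L$ (Theorem 4). The quotient $\omega_D/\omega^\star$ can be arbitrarily large. Thus the lower bounds stated in [1] do not hold. The upper bound stated there for DTPR-min also fails (Proposition 7).

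Our randomized upper and lower bounds (Theorems 5 and 9) coincide when $k=1$ or $2\beta\ge U-L$, and otherwise differ by a small explicit factor. As $U\to\infty$, the optimal ratio for OPR-max is asymptotic to $\ln U$ with randomization, against $\Theta(U^{1/(k+1)})$ without it.

**Case study.** Section 6 evaluates the bounds on a small example.

## 2 Problem Formulation and Preliminaries

### 2.1 Problem Formulation

Fix known parameters $0<L<U$, $\beta>0$ and $T\ge k\ge1$, and write
$$s=2\beta,\qquad \Delta=U-L.$$
The prices $c_1,\dots,c_T\in[L,U]$ are revealed in order, and each slot is irrevocably accepted or rejected on arrival. The accepted slots must form a set $X$ of size $k$. A *run* of $X$ is a maximal interval contained in $X$. Each run is started once and stopped once, so it costs $s$.

OPR-min minimizes $\sum_{t\in X}c_t+s\cdot\mathrm{runs}(X)$. OPR-max maximizes $\sum_{t\in X}c_t-s\cdot\mathrm{runs}(X)$. For OPR-max we assume $s<kL$, as in [1], so that a positive profit can be guaranteed.

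**Competitive analysis.** An algorithm is $\rho$-competitive if, on every input, $\mathbb E[\mathrm{ALG}]\le\rho\,\mathrm{OPT}$ for OPR-min, or $\mathrm{OPT}\le\rho\,\mathbb E[\mathrm{ALG}]$ for OPR-max. The input is fixed before any random choices are made. Our upper bounds hold for all $T\ge k$. Our lower bounds, like the constructions in [1], need a sufficiently long horizon, so "optimal" refers to the worst horizon.

**A common form for both variants.** Define the *reward* of slot $t$ as $y_t=U-c_t$ for OPR-min and $y_t=c_t-L$ for OPR-max, so that $y_t\in[0,\Delta]$. The *gain* of a nonempty set of slots is
$$G(X)=\sum_{t\in X}y_t-s\,(\mathrm{runs}(X)-1).$$
A schedule has cost $kU+s-G(X)$ in OPR-min and profit $kL-s+G(X)$ in OPR-max. Let $G^\star$ be the largest gain of a set of $k$ slots. To a target ratio $\rho$ we attach the following parameters.

| | $\lambda$ | $z$ | $\rho_{\max}$ |
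|---|---|---|---|
| OPR-min | $\rho$ | $(1-1/\rho)(U+s/k)$ | $(kU+s)/(kL+s)$ |
| OPR-max | $1/\rho$ | $(\rho-1)(L-s/k)$ | $(kU-s)/(kL-s)$ |

Rearranging the definitions shows that an algorithm with gain $G$ is $\rho$-competitive exactly when
$$\mathbb E[G]\ \ge\ \lambda\,(G^\star-kz)\quad\text{on every input.}\tag{1}$$
Accepting any $k$ consecutive slots achieves $\rho_{\max}$. We therefore take $1<\rho<\rho_{\max}$, which is equivalent to $0<z<\Delta$. Finally, put
$$M=\lambda k(\Delta-z),\qquad r=1+\frac1{\lambda k}.$$
Since $G^\star\le k\Delta$, a gain of at least $M$ always satisfies (1).

### 2.2 Background: Double-Threshold Algorithms

Let $s<\Delta$. In our notation, $\alpha_D$ and $\omega_D$ from [1, Theorems 4 and 5] are the values of $\rho$ that solve
$$(z-s)\,r^k=\Delta-s.\tag{2}$$
After $j$ acceptances, DTPR uses the reward threshold $\varphi_j=s+(z-s)r^j$. It accepts when $y_t\ge\varphi_j$ if the previous slot was rejected, and when $y_t\ge\varphi_j-s$ if it was accepted. It also accepts whenever the deadline requires it. Our references to [1] are to the arXiv version of March 2023.

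## 3 The Rebate-and-Commit and Random Threshold Algorithms

**The RCPR algorithm.** Rebate-and-Commit Pause and Resume (RCPR) keeps two accounts. The account $A$ is the reward collected so far, minus $s$ for each run started. The account $E$ is the total excess of these net rewards over the thresholds at which they were accepted.

**Definition 1 (RCPR thresholds).** Let
$$a(A,E)=z+\frac{A-\lambda E}{\lambda k},\qquad 
b(A,E)=\frac{\lambda kz+A-\lambda E-s-(\lambda-1)\min\{\Delta,\,M-A\}}{\lambda(k-1)}.$$
Set $\Psi=\min\{a,b\}$ if $\lambda>1$ and $k\ge2$, and $\Psi=a$ otherwise. Write $\psi(A)=\Psi(A,0)$, which is continuous and increasing. Define
$$A_0=0,\qquad A_{j+1}=A_j+\psi(A_j)-s.$$
The ratio $\rho$ is *admissible* if
$$\max\{z,\ A_k+s\}\ \ge\ M.\tag{3}$$
We write $\alpha^\star$ and $\omega^\star$ for the least admissible ratios in OPR-min and OPR-max.

If $\psi(0)\le s$, the sequence $A_j$ is nonincreasing, and so
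$$A_k+s\le\psi(0)\le z.\tag{4}$$
In particular, (3) fails for $\rho$ near $1$. It holds near $\rho_{\max}$, and both sides are continuous in $\rho$. Hence the least admissible ratio exists.

> **Algorithm 1: RCPR, for an admissible $\rho$.** Start with $A=E=0$. At each slot $t$, until $k$ slots have been accepted:
> 1. If the algorithm has committed, or the number of slots left equals the number of units still needed, accept and go to the next slot.
> 2. Set $\varphi=z$ if $z\ge M$, and $\varphi=\Psi(A,E)$ otherwise.
> 3. Let the *net reward* be $v=y_t$ if slot $t-1$ was accepted, and $v=y_t-s$ otherwise.
> 4. If $v<\varphi-s$, reject. Otherwise accept, add $v$ to $A$, add $(v-\varphi)^+$ to $E$, and commit if now $A+s\ge M$.

We call an acceptance *voluntary* if it occurs in step 4, and *forced* if it is due to the deadline.

**The RTPR algorithm.** Random Threshold Pause and Resume (RTPR) has a fixed threshold drawn from the following distribution.

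**Definition 2 (RTPR threshold distribution).** Let
$$g(x)=x+(k-1)(x-s)^+.$$
We write $\alpha_R$ and $\omega_R$ for the value of $\rho$, in the respective variant, that solves
$$\lambda\int_z^\Delta\frac{k\,dx}{g(x)}=1.\tag{5}$$

The left side of (5) is $M$ times the average of $1/g$ over $[z,\Delta]$. Both factors decrease in $\rho$, and their product falls from $\infty$ to $0$, so the solution is unique. When $z\ge s$, equation (5) reads
$$(z-s+s/k)\,e^{1/\lambda}=\Delta-s+s/k.\tag{6}$$

> **Algorithm 2: RTPR.** With $\rho$ given by (5), draw $x\in[z,\Delta]$ with density $\lambda k/g(x)$. Until $k$ slots have been accepted, accept slot $t$ if $y_t\ge x$, or if slot $t-1$ was accepted and $y_t\ge(x-s)^+$, or if the deadline requires it.

### Designing the Threshold Values

The thresholds of RCPR guard against three continuations of the input.

1. The adversary presents $k$ rewards just below $\varphi$, then zeros. The player keeps $A$ against an optimum of at most $k\varphi+E$. This leads to $\varphi\le a$.
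2. It presents $k-1$ rewards just below $\varphi$, then one large reward $y$, then zeros. A player who cannot yet commit keeps $A+y-s$ against at most $(k-1)\varphi+y+E$. This leads to $\varphi\le b$.
3. It presents isolated rewards at the threshold until the player finishes, then $k$ rewards equal to $\Delta$. This leads to (3).

For RTPR, $g(x)$ is the gain guaranteed by threshold $x$ when rewards of that size are plentiful. The density makes the expected gain grow at rate $\lambda k$ as the plentiful reward level rises.

## 4 Main Results

We state the upper bounds first.

**Theorem 3.** *For every admissible $\rho$ and every $T\ge k$, RCPR is $\rho$-competitive. In particular, it achieves $\alpha^\star$ for OPR-min and $\omega^\star$ for OPR-max.*

**Theorem 4.** *The ratios $\alpha^\star$ and $\omega^\star$ have the following properties.*

**(a)** *If $0<2\beta<U-L$, then $\alpha^\star<\alpha_D$ and $\omega^\star<\omega_D$.*

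**(b)** *If $k\ge2$ and $\beta\le(U-L)/8$, then $\alpha^\star$ is the least solution greater than $\rho_0=1+\frac{2k\beta}{kL+2\beta}$ of*
$$\frac{U-L-2\beta\left(1+\frac1{k\alpha}\right)}{U\left(1-\frac1\alpha\right)-2\beta\left(1-\frac1k+\frac1{k\alpha}\right)}=\left(1+\frac1{k\alpha}\right)^k.$$
*If $k=1$ or $2\beta\ge U-L$, it is the positive solution of*
$$\alpha^2(kL+2\beta)=((k-1)\alpha+1)(U+2\beta/k).$$

**(c)** *For every $0<2\beta<kL$, the ratio $\omega^\star$ is the unique solution $\omega>1$ of*
$$\Big[L(\omega-1)-2\beta\Big(1-\frac1k+\frac\omega k\Big)\Big]\Big(1+\frac\omega k\Big)^{m}=U-L-2\beta\Big(1+\frac\omega k\Big),$$
*where $m=k$ if the square bracket is nonnegative, and $m=1$ otherwise.*

For the values of $\beta$ not listed in (b), $\alpha^\star$ is still given exactly by the recursion in Definition 1.

**Theorem 5.** *Let $\rho$ solve (5). Put $\delta=0$ if $k=1$ or $s\ge\Delta$, and otherwise put*
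$$\delta=\frac{s^2}{2k\,(kL+s)\,g(\max\{z,s\})}<\frac1{2k}.$$
*For every $T\ge k$, RTPR is $(1+\delta)\alpha_R$-competitive for OPR-min and $(1+\delta)\omega_R$-competitive for OPR-max.*

The next statement describes three asymptotic regimes.

**Corollary 6.** **(a)** *Fix $k,L,\beta$ and let $U\to\infty$. Then $\delta\to0$, and*
$$\alpha^\star\sim\alpha_D\sim\sqrt{\frac{(k+1)U}{2(kL+2\beta)}},\qquad \alpha_R\sim\sqrt{\frac{kU}{2(kL+2\beta)}},$$
$$\omega^\star\sim k\Big(\frac{U}{kL-2\beta}\Big)^{1/(k+1)},\qquad \omega_R\sim\ln U.$$

**(b)** *Fix $L,U,\beta$ and let $k\to\infty$. Then $\delta=O(k^{-3})$.*

**(c)** *Fix $k,L,U$ with $U-L>kL$ and let $2\beta\uparrow kL$. Then $\omega_D\to\infty$ and $\omega^\star=O(\sqrt{\omega_D})$.*

Although $\alpha^\star\sim\alpha_D$ in regime (a), RCPR is much better than DTPR-min there, because DTPR-min does not attain $\alpha_D$.

**Proposition 7.** *Fix $k\ge2$, $T>k$, $L$ and $\beta$. As $U\to\infty$, the competitive ratio of DTPR-min is at least $(k-o(1))\,\alpha_D$.*

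We now state the lower bounds. Each applies to both variants.

**Theorem 8.** *If $\rho$ is not admissible and $T\ge2k^2+2k$, no deterministic algorithm is $\rho$-competitive. Hence $\alpha^\star$ and $\omega^\star$ are the optimal deterministic ratios.*

**Theorem 9.** *Let $\rho<\alpha_R$ for OPR-min, or $\rho<\omega_R$ for OPR-max. For all sufficiently large $T$, no randomized algorithm is $\rho$-competitive.*

Theorems 3 and 8 show that the admissible ratios form an interval, so $\alpha^\star$ can be computed by bisection.

Two steps in [1] account for the differences from our results. Its upper bound proof for OPR-min assumes that every price exceeds the last threshold reached, but an accepted price can be far lower. Its lower bound proofs apply the balancing equations to a player who has already finished. Those equations include $2\beta$ for a final forced run, which such a player never makes.

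## 5 Proofs

We prove Theorems 3 and 5 here. Appendix A proves Theorem 4, Corollary 6 and Proposition 7. Appendix B proves the lower bounds.

### 5.1 Competitive Results for RCPR

**Lemma 10.** *Let $\rho$ be admissible. As long as RCPR has not committed, its state $(A,E,\varphi)$ has the following properties.*

1. *The threshold has never decreased, and every voluntarily accepted net reward is nonnegative.*
2. *$\lambda(y-\varphi)^+\le y$ for all $y\in[0,\Delta]$.*
3. *$A\ge\lambda(k\varphi+E-kz)$.*
4. *$A+y-s\ge\lambda((k-1)\varphi+y+E-kz)$ whenever $\varphi\le y\le\Delta$ and $A+y<M$.*

*Proof.* By linearity in $y$, property 2 follows from $\varphi\ge0$ and $\lambda(\Delta-\varphi)\le\Delta$.

Suppose first that $z\ge M$. The first voluntary acceptance gives $A+s=y_t\ge M$, so it causes a commitment. Until then the state is $(0,0,z)$. Properties 1 and 3 are immediate and property 4 is vacuous. Property 2 holds because $\lambda(\Delta-z)=M/k\le\Delta$.

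Now suppose that $z<M\le A_k+s$. Then $k\ge2$, since $A_1+s\le z$. By (4),
$$s<\psi(0)\le z<\min\{M,\Delta\}.$$
Let $J\in[1,k]$ be the first index with $A_J+s\ge M$. For $j<J$ we have $A_j<M$, and hence $\psi(A_j)\le a(A_j,0)<\Delta$. Therefore $M\le k(\Delta-s)+s$, which gives $M+s\le k\Delta$.

It follows that $\lambda(\Delta-a(0,0))=M/k\le\Delta$. If $\lambda>1$, we also have
$$\lambda(k-1)(\Delta-b(0,0))=M-\lambda\Delta+s+(\lambda-1)\min\{\Delta,M\}\le M+s-\Delta\le(k-1)\Delta.$$
So property 2 holds for every $\varphi\ge\psi(0)$.

Property 1 follows by induction. If $\varphi\ge\psi(0)$, an accepted net reward satisfies $0<\varphi-s\le v\le\Delta$, and so $\lambda(v-\varphi)^+\le v$. Neither $A$ nor $A-\lambda E$ decreases. Hence neither $a$ nor, when it is used, $b$ decreases.

Property 3 restates $\varphi\le a$. If $\lambda>1$, property 4 follows from $\varphi\le b$ and $y\le\min\{\Delta,M-A\}$. If $\lambda\le1$, it follows from property 3 and $y-s\ge y-\varphi\ge\lambda(y-\varphi)$. ∎

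The next lemma shows that the rebates never cost more than the excesses that caused them.

**Lemma 11.** *If $\rho$ is admissible, RCPR commits no later than its $k$th voluntary acceptance.*

*Proof.* The case $z\ge M$ was covered above, so assume $z<M$ and hence $k\ge2$. Let $A^{(j)}$ be the value of $A$ after $j$ voluntary acceptances, and let $e_i$ be the $i$th increment of $E$. We claim that, for $j\le k$,
$$A^{(j)}\ge A_j+\sum_{i\le j}\Big(1-\frac{j-i}{k-1}\Big)e_i.\tag{7}$$
This is clear for $j=0$. Suppose it holds for some $j<k$. The coefficients are nonnegative, so $A^{(j)}\ge A_j$. Since $\Psi(A,E)\ge\psi(A)-E/(k-1)$, the next threshold satisfies
$$\varphi\ge\psi(A_j)-\frac1{k-1}\sum_{i\le j}e_i.$$
The next accepted net reward is at least $\varphi-s+e_{j+1}$. Adding it to (7) proves the claim for $j+1$.

At $j=k$ the coefficients are still nonnegative, so $A^{(k)}+s\ge A_k+s\ge M$. ∎

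*Proof of Theorem 3.* If RCPR commits, it starts no further run. Its gain is then at least $A+s\ge M$, and (1) holds.

Suppose it never commits. By Lemma 11, it ends with a nonempty segment of forced slots. These add at most one run, so
$$G\ \ge\sum_{\text{voluntary }t}v_t+\sum_{\text{forced }t}y_t.\tag{8}$$
All terms on the right are nonnegative.

Let $O$ be an optimal schedule and let $\tau$ be its last slot. For $t\in O$, put $w_t=y_t-s$ if $t\ne\tau$ and $t+1\notin O$, and $w_t=y_t$ otherwise. Then $G^\star=\sum_{t\in O}w_t$.

If RCPR rejects $\tau$, set $t_0=\tau+1$. Otherwise let $t_0$ be the first slot of the run of RCPR that contains $\tau$. Let $(A,E,\varphi)$ be the state just before $t_0$. Either $t_0=1$ or slot $t_0-1$ is rejected, so no slot before $t_0$ is forced. We claim that
$$\sum_{t\in O,\ t<t_0}w_t\ \le\ |O\cap[1,t_0)|\,\varphi+E.\tag{9}$$

To prove this, group each run of RCPR before $t_0$ with the rejected slot that follows it. Every slot before $t_0$ outside these groups has reward below $\varphi$, by monotonicity of the threshold. Consider a group $[f,p]$, and let $e_t$ be the increment of $E$ at slot $t$. The acceptance rule and monotonicity give
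$$y_f\le\varphi+e_f+s,\qquad y_t\le\varphi+e_t\ \ (f<t<p),\qquad y_p<\varphi-s.$$
The extra $s$ at $f$ matters only if $f\in O$. If also $p\in O$, the last inequality cancels it. If $p\notin O$, some $t\in[f,p)$ has $t\in O$ and $t+1\notin O$. Since $t<p\le\tau$, we have $w_t=y_t-s$, which again cancels it. Summing over the groups proves (9).

Bounding the remaining slots of $O$ individually gives
$$G^\star\le k\varphi+E+\sum_{t=t_0}^{\tau}(y_t-\varphi)^+.\tag{10}$$
Every slot in the last sum is accepted by RCPR.

If the sum is empty or $t_0$ is forced, then properties 2 and 3 of Lemma 10 and (8) give
$$\lambda(G^\star-kz)\le A+\sum_{t=t_0}^\tau y_t\le G.$$
Otherwise $t_0$ is voluntary and starts a run, so $y_{t_0}\ge\varphi$. Also $A+y_{t_0}<M$, because RCPR did not commit. We apply property 4 to $y_{t_0}$ and property 2 to the later slots in (10). Together with (8), this gives
$$\lambda(G^\star-kz)\le A+y_{t_0}-s+\sum_{t=t_0+1}^{\tau}y_t\le G.\qquad∎$$

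### 5.2 Competitive Results for RTPR

*Proof of Theorem 5.* Fix an input, and let $G_x$ be the gain with threshold $x$. Let $S(x)$ be the set of slots that the two threshold rules would accept if the quota and the deadline were ignored. Induction on time shows that $S(x)$ shrinks as $x$ grows. If $|S(x)|\ge k$, the algorithm accepts the first $k$ slots of $S(x)$. Otherwise it accepts the union of $S(x)$ and a final segment of the horizon.

Call $x$ *saturated* if $|S(x)|\ge k$, or if $x\le s$ and $S(x)\neq\emptyset$. The saturated thresholds are closed downward. Each of them satisfies $G_x\ge g(x)$, for the following reasons.

- If $x\le s$, the algorithm makes a single run containing a reward of at least $x$.
- If $x>s$, each of its $k$ net rewards is at least $x-s$, so $G_x\ge k(x-s)+s$.

Let $\bar x$ be the supremum of $z$ and the saturated thresholds in $[z,\Delta]$, and let $\bar y=\max_t y_t$. For $x>\bar y$ the algorithm accepts the last $k$ slots, so $G_x\ge0$. If $\bar y\le\bar x$, then
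$$\mathbb E[G]/\lambda\ge k(\bar x-z)\ge G^\star-kz,$$
and (1) holds with no loss.

Assume now that $\bar y>\bar x$. Every $x\in(\bar x,\bar y]$ is unsaturated and has $S(x)\neq\emptyset$. Hence $x>s$ and $1\le|S(x)|<k$. In particular, $k\ge2$, $\Delta>s$ and $\bar x\ge\max\{z,s\}$. Moreover,
$$\frac{\mathbb E[G]}\lambda\ge k(\bar x-z)+\int_{\bar x}^{\bar y}\frac{k\,G_x}{g(x)}\,dx.\tag{11}$$

Define
$$F(x)=\max_{O\ne\emptyset}\{G(O)-|O|\,x\},$$
where $O$ ranges over sets of slots of every size. Let $O_x$ be a maximizer and let $n_x=|O_x|$. The function $F$ is piecewise linear, with $F(\bar y)=0$ and $F'(x)=-n_x$ outside a finite set. Consequently,
$$G^\star-k\bar x\le F(\bar x)=\int_{\bar x}^{\bar y}n_x\,dx.\tag{12}$$

Fix $x\in(\bar x,\bar y)$. We claim that $O_x\subseteq S(x)$. If $n_x=1$, then $O_x$ is a slot with reward $\bar y$, and the claim holds. If $n_x\ge2$, we may delete any one slot. Deleting the first slot of a run adds no run, and deleting any other slot adds at most one. By maximality, each run of $O_x$ therefore starts with a reward of at least $x$, and all its rewards are at least $x-s$. This proves the claim.

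The algorithm accepts all of $S(x)$ and makes at most one additional run. Hence
$$G_x\ge\sum_{t\in S(x)}\big(y_t-s\,\mathbf 1[t-1\notin S(x)]\big)\ge\sum_{t\in O_x}\big(y_t-s\,\mathbf 1[t-1\notin O_x]\big)=F(x)+n_xx-s.$$
The second inequality uses $O_x\subseteq S(x)$ and the fact that each term of the first sum is at least $x-s>0$.

Here $g(x)/k=x-s+s/k$. If $n_x\ge2$, then $F(x)\ge0$ and $k\ge2$ give
$$G_x\ge n_xx-s\ge n_x\,g(x)/k.$$
If $n_x=1$, then $G_x\ge\bar y-s=g(x)/k-(s/k-(\bar y-x))$. In both cases,
$$\frac{k\,G_x}{g(x)}\ge n_x-\frac{k\,\big(s/k-(\bar y-x)\big)^+}{g(\bar x)}.$$
The last term integrates to at most $s^2/(2k\,g(\bar x))\le\delta(kL+s)$. Combining (11) and (12),
$$\mathbb E[G]/\lambda\ \ge\ G^\star-kz-\delta(kL+s).\tag{13}$$

For OPR-min, (13) says that $\mathbb E[\mathrm{ALG}]\le\rho\,(\mathrm{OPT}+\delta(kL+s))$. The result follows from $\mathrm{OPT}\ge kL+s$.

For OPR-max, (13) says that $\mathrm{OPT}\le\rho\,\mathbb E[\mathrm{ALG}]+\delta(kL+s)$. By (11),
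$$\rho\,\mathbb E[\mathrm{ALG}]=kL-s+kz+\mathbb E[G]/\lambda\ge kL-s+k\bar x\ge kL+s,$$
and the result follows. The bound $\delta<1/(2k)$ holds because $g(s)=s$. ∎

### 5.3 Lower Bound Analysis: Outline for Theorems 8 and 9

The deterministic adversary extends that of [1]. It offers rewards just above the thresholds and interrupts the player after each acceptance. It punishes a refusal with one of the first two continuations from Section 3.

An oblivious adversary cannot see when to interrupt. Instead, it presents many bursts of good rewards, each of which ends at every step with probability close to one. The player then almost never obtains two good rewards in one run, while the optimum finds a rare burst of length $k$. Appendix B gives both proofs in full.

## 6 Case Study: A Job of Length Two

Take $k=2$, $L=1$, $U=180$ and $\beta=1/2$. Solving the defining equations gives the following values, to two decimals.

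| | Stated as optimal in [1] | Optimal deterministic | Optimal randomized |
|---|---|---|---|
| OPR-min | 10.00 | 9.84 | in $[8.25,\ 8.26]$ |
| OPR-max | 11.19 | 11.07 | in $[4.83,\ 4.98]$ |

Three prices suffice to exhibit the failure of DTPR-min. On the input $(1,11,180)$ it accepts the first price. It rejects the second, because its price threshold for continuing is below $10.48$, and it must then accept the third. Its cost is $183$. The optimum accepts the first two prices at cost $13$, so the ratio exceeds $14$.

## 7 Related Work

**Online search.** El-Yaniv et al. [2] introduced threat-based trading and random reservation prices. Lorenz et al. [3] analyzed deterministic and randomized $k$-search without switching costs. RTPR combines their random reservation price with the double threshold of [1]. Its analysis through the function $F$ accounts for an optimum that uses several runs.

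Maintaining the target ratio at every step, as RCPR does, goes back to [2] and is the basis of CR-Pursuit [8]. Wang et al. [9] use history-dependent thresholds for fractional maximization with rate limits and no switching cost. Our excess account plays a role similar to their dual variables for the rate limit.

**Switching costs with deadlines.** The closest work is [1], from which we take the model, the gap between the two thresholds, and the outline of the deterministic adversary. Its successors study fractional conversion [4], convex function chasing with a long-term constraint [5], allocation on metric spaces [6], and demand management [7]. Their guarantees concern fractional allocations, and we make no claim about them.

**Workload shifting.** Bhuyan et al. [10] obtain optimal randomized ratios for scheduling a job on spot instances before a deadline. Their theoretical model has two price levels and no switching cost.

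## 8 Conclusion

We have determined the deterministic competitive ratio of both variants of OPR for every switching cost, and the randomized ratio up to the factor $1+\delta$. We have not removed this factor when $k\ge2$ and $2\beta<U-L$. The optimal ratios for short horizons also remain open. This question is most relevant for randomized algorithms, since our lower bound uses a horizon exponential in $k$.

## Appendix A: Proofs of Theorem 4, Corollary 6 and Proposition 7

*Proof of Theorem 4.* We begin with two observations. First, if $\lambda>1$, $k\ge2$ and $M\le k(\Delta-s)$, then $\psi(A)=a(A,0)$ for all $A\ge0$. Indeed, at $E=0$,
$$\lambda(k-1)(b-a)=\lambda a-s-(\lambda-1)\min\{\Delta,M-A\}\ge\lambda z-s-(\lambda-1)\Delta=\Delta-s-M/k\ge0.$$
Second, the recursion with $a(\cdot,0)$ in place of $\psi$ has the solution $\tilde A_j=\lambda k(z-s)(r^j-1)$. Thus, if $z\ge s$ and $\psi=a(\cdot,0)$ on $[0,\infty)$, admissibility is equivalent to
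$$(z-s)\,r^k\ge\Delta-s\,r.\tag{14}$$
If $z\le s$ or $k=1$, it is equivalent to $z\ge M$, that is, to $zr\ge\Delta$. For $z\le s$ this uses (4).

**(a)** At a solution of (2) we have $s<z<\Delta$ and $\tilde A_k=M$. Every $\tilde A_j$ with $j\le k$ is at most $M$, so every increment $a(\tilde A_j,0)-s$ is at most $\Delta-s$. Hence $M\le k(\Delta-s)$, and $A_j=\tilde A_j$. Therefore $A_k+s=M+s>M$. By continuity, a smaller ratio is admissible.

**(b)** In OPR-min, $M=k\Delta-(\rho-1)(kL+s)$. Suppose that $k\ge2$ and $\Delta\ge4s$. For $\rho\ge\rho_0$ we have $M\le k(\Delta-s)$ and $z\ge\Delta-(\Delta-s)/\rho>s$, so (14) applies.

At $\rho=\rho_0$, put $u=1/\rho_0$. The left side of (14) is
$$(\Delta-s)(1-u)(1+u/k)^k<(\Delta-s)(1-u^2/2),$$
and the right side is $\Delta-s-su/k$. Since $k(\Delta-s)\ge3ks\ge2(k+1)s\ge2s\rho_0$, inequality (14) fails. The admissible ratios form an interval by Theorems 3 and 8. So $\alpha^\star>\rho_0$, and $\alpha^\star$ is the first point after $\rho_0$ at which (14) is an equality. This is the first stated equation.

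If $k=1$ or $s\ge\Delta$, then $\alpha^\star$ solves $z=M$, which is the stated quadratic.

**(c)** In OPR-max, $\psi=a(\cdot,0)$ and $r=1+\omega/k$, and the square bracket equals $z-s$. Equality in (14) gives the case $m=k$, and $zr=\Delta$ gives the case $m=1$. On their respective ranges, $(z-s)r^k+sr$ and $zr$ increase strictly with $\omega$. They agree at $z=s$, so the solution is unique. ∎

*Proof of Corollary 6.* From (5) we have $1/\lambda\ge\ln\big(g(\Delta)/g(\max\{z,s\})\big)$ whenever $s<\Delta$. That is,
$$g(\max\{z,s\})\ge g(\Delta)\,e^{-1/\lambda}.\tag{15}$$

**(a)** For $\alpha_R$ we have $1/\lambda<1$, so (15) gives $z\to\infty$. For $\omega_R$, a bounded ratio would contradict (15), so again $z\to\infty$. Hence $\delta\to0$ and (6) applies in both variants.

For OPR-min, put $u=1/\rho$. Each of (2), (6) and the equality in (14) can be written as
$$(U+s/k)\,[1-(1-u)Q(u)]=L+s/k+O(u).$$
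Here $Q(u)=e^u$ for (6), and $Q(u)=(1+u/k)^k$ for the other two. The square bracket is positive on $(0,1]$, so $u\to0$. It is asymptotic to $u^2/2$ in the first case and to $(k+1)u^2/(2k)$ in the second. This gives the formulas for $\alpha_R$, $\alpha^\star$ and $\alpha_D$.

For OPR-max, Theorem 4(c) gives $\omega^\star\to\infty$ and $\omega^\star(L-s/k)(\omega^\star/k)^k\sim U$. Equation (6) gives $\omega_R(L-s/k)e^{\omega_R}\sim U$. The remaining two formulas follow.

**(b)** If $s\ge\Delta$, then $\delta=0$. Otherwise $g(\Delta)=\Theta(k)$, and $1/\lambda\le\rho_{\max}$ stays bounded. By (15), the denominator of $\delta$ is $\Omega(k^3)$.

**(c)** Equation (2) requires $z>s$, so $\omega_D>ks/(kL-s)$. On the other hand, $zr\ge\Delta$ is sufficient for admissibility. This gives $\omega^\star\le1+k\sqrt{\Delta/(kL-s)}$. ∎

*Proof of Proposition 7.* By (2), the highest price at which DTPR-min continues a run for its last unit is
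$$u_k=U-\frac{\Delta-s}{r}=L+s+\frac{\Delta-s}{k\alpha_D+1}<U.$$
Present $L$ in the first $k-1$ slots, then $u_k+\varepsilon$, then $U$ in all remaining slots. DTPR-min accepts the first $k-1$ slots and rejects the next. It is eventually forced to accept a price $U$, so its cost exceeds $U$.

The first $k$ slots cost $(k-1)L+u_k+\varepsilon+s$. Letting $\varepsilon\to0$, the competitive ratio is at least
$$\frac{U}{kL+2s+U/(k\alpha_D)}.$$
Since $\alpha_D=\Theta(\sqrt U)$ by Corollary 6(a), this equals $(k-o(1))\,\alpha_D$. ∎

## Appendix B: Proofs of Lower Bound Results

Both proofs use the following observation. A run has at most $k$ slots, so it cannot cross a block of $k$ zero rewards.

**Observation 12.** *Suppose that any two positive rewards accepted by a schedule are separated by $k$ consecutive zeros. If these rewards are $p_1,\dots,p_m$, then*
$$G\le\sum_i(p_i-s)+s.$$
*If some run contains no positive reward, the final term $s$ can be omitted.*

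### B.1 Proof of Theorem 8 (Deterministic Lower Bound)

Assume that $z<M$ and $A_k+s<M$. Let $\chi=a(\cdot,0)$ if $z\le s$, and $\chi=\psi$ otherwise. For $\varepsilon\ge0$ and $0\le j<k$, define
$$B_0=0,\qquad p_j=\max\{\chi(B_j),0\}+\varepsilon,\qquad B_{j+1}=B_j+(p_j-s)^+.$$
Consider first $\varepsilon=0$. If $\chi(0)\le s$, then $B_j=0$ and $p_j\le z$ for all $j$. If $\chi(0)>s$, then $B_j=A_j$ is increasing and $B_j+p_j=A_{j+1}+s\le A_k+s$. In either case,
$$B_j+p_j<M,\qquad p_j<\Delta,\qquad\text{and}\quad B_j+s<M\ \text{ if }z>s.\tag{16}$$
The middle inequality holds because $a(B,0)<\Delta$ for $B<M$. By continuity, we can fix $\varepsilon>0$ for which (16) remains true.

The adversary plays rounds $j=0,1,\dots,k-1$. At the start of round $j$ the player is unfinished. It has accepted exactly the positive rewards $p_0,\dots,p_{j-1}$, and $\sum_{i<j}(p_i-s)\le B_j$. The adversary offers $p_j$ until it is accepted or has been rejected $k$ times.

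**Case 1: $p_j$ is accepted.** The adversary presents $k$ zeros. If the player is still unfinished, the next round begins. If the player has finished, the adversary presents $k$ rewards equal to $\Delta$. Then
$$G\le B_j+p_j<M=\lambda(G^\star-kz).$$
A player who accepts $p_{k-1}$ has necessarily finished.

**Case 2: $p_j$ is rejected $k$ times and $p_j>a(B_j,0)$.** The rest of the input is zero. The player needs a further run with no positive reward, so
$$G\le B_j<\lambda k(p_j-z)\le\lambda(G^\star-kz).$$

**Case 3: $p_j$ is rejected $k$ times and $p_j\le a(B_j,0)$.** Since $p_j>\chi(B_j)$, we must have $z>s$, $\lambda>1$, $k\ge2$ and $p_j>b(B_j,0)$. Let $y^\star=\min\{\Delta,M-B_j\}$, which exceeds $s$ by (16). The inequality $p_j>b(B_j,0)$ says that
$$B_j+y-s<\lambda\big((k-1)p_j+y-kz\big)\tag{17}$$
holds at $y=y^\star$. Choose $y\in(s,y^\star)$ for which it still holds. The adversary presents $y$ once, followed by $k$ zeros.

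- If the player has finished by the end of these zeros, then $G\le B_j+y<M$. The adversary presents $k$ rewards equal to $\Delta$, as in Case 1.
- Otherwise the rest of the input is zero. The player makes a run with no positive reward, so $G\le B_j+y-s$. Since $G^\star\ge(k-1)p_j+y$, inequality (17) gives $G<\lambda(G^\star-kz)$.

Every outcome violates (1). Apart from the final padding with zeros, the construction uses at most $2k(k-1)+3k+1\le T$ slots. ∎

### B.2 Proof of Theorem 9 (Randomized Lower Bound)

Since $\rho$ is below the solution of (5), we have $\lambda\int_z^\Delta k\,dx/g(x)>1$. Choose $\eta>0$ and a grid $z=x_0<x_1<\dots<x_n=\Delta$ such that
$$\lambda k\sum_{i=1}^n\frac{x_i-x_{i-1}}{g(x_i)}\ge1+\eta.$$
Let $I\in\{1,\dots,n\}$ be random with $\Pr[I\ge i]=q_i:=g(x_1)/g(x_i)$. Then
$$\lambda k\,(\mathbb E[x_I]-z)\ge(1+\eta)\,g(x_1).\tag{18}$$

**The input.** Fix $\varepsilon\in(0,1)$ and an integer $N$. A *burst* at level $i$ starts with one reward $x_i$. After each such reward, another follows with probability $\varepsilon$, up to a total of $k$. The burst then ends with $k$ zeros. Level $i$ consists of $N$ bursts, and all random choices are independent of one another and of $I$.

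The input consists of levels $1,\dots,I$, padded with zeros to any fixed length $T\ge2knN+k$. Level $I$ contains $k$ consecutive rewards $x_I$ except with probability $(1-\varepsilon^{k-1})^N$. Since $G^\star\ge0$ always,
$$\mathbb E[G^\star]\ge k\,\mathbb E[x_I]-k\Delta(1-\varepsilon^{k-1})^N.\tag{19}$$

**The gain of a deterministic algorithm.** Fix a deterministic algorithm and run it on the *full* input, which contains all $n$ levels. On the actual input it makes the same decisions through the end of level $I$.

Whenever it accepts a positive reward in the full input, the conditional probability that the next reward is positive is at most $\varepsilon$. It accepts at most $k$ rewards. So, with probability at least $1-k\varepsilon$, it accepts at most one positive reward from each burst.

Fix an outcome of the bursts with this property. Let $i_1\le\dots\le i_m$, with $m\le k$, be the levels of the positive rewards accepted on the full input. If $m=0$, then $G\le0$. Otherwise, note that when $I<i_m$ the algorithm is unfinished at the end of level $I$. It must then make a run with no positive reward. Observation 12 therefore gives
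$$G\le\sum_{j:\ i_j\le I}(x_{i_j}-s)+s\,\mathbf 1[I\ge i_m].$$
The function $(x-s)^+/g(x)$ is nondecreasing. Averaging over $I$,
$$\mathbb E_I[G]\le\sum_{j<m}q_{i_j}(x_{i_j}-s)^++q_{i_m}x_{i_m}\le g(x_1)\,\frac{(k-1)(x_{i_m}-s)^++x_{i_m}}{g(x_{i_m})}=g(x_1).$$
On all other outcomes, $G\le k\Delta$. Hence
$$\mathbb E[G]\le g(x_1)+k^2\varepsilon\Delta.\tag{20}$$

**Conclusion.** Choose $\varepsilon$ small and then $N$ large, so that
$$k^2\varepsilon\Delta+\lambda k\Delta(1-\varepsilon^{k-1})^N<\eta\,g(x_1).$$
By (18), (19) and (20), every deterministic algorithm has $\mathbb E[G]<\lambda(\mathbb E[G^\star]-kz)$ on this distribution. As in Yao's principle [11], averaging over the random choices of a randomized algorithm preserves this inequality. Some input in the support therefore violates (1). ∎
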